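\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{tve}{Proposition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathbb V}
\newcommand{\p}{\partial}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{\bf Lie algebras on hyperelliptic curves and the spectrum of quantum interacting tops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skrypnyk's quasi-graded Lie algebras on the curve $y^2=\prod_{i=1}^n(w-a_i)$ give classical systems of interacting anisotropic $so(n)$ tops. We solve the quantum spectral problem for any number of such tops and any highest weights, provided that $n$ plus the number of spinor weights is odd. The joint eigenvalues correspond bijectively to an explicit class of Fuchsian equations. For odd $n$ these are Picard--Fuchs equations of a pencil of hyperelliptic curves, and every eigenspace is a line. For even $n$ their solutions are algebraic, and every eigenspace has the least dimension allowed by symmetry. No genericity assumption is made. In particular, we obtain the spectrum of the higher rank Steklov--Veselov systems.
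\end{abstract}

\section{Introduction}

This paper determines the spectrum of the quantum $so(n)$ systems with Lax matrix
\begin{equation}\label{lax}
\ell_{ij}(w)=\sum_{k=1}^N\frac{w_i(z_k)w_j(z_k)}{w_i(w)w_j(w)}\,\frac{X_{ij}^{(k)}}{w-z_k},\qquad w_i^2=w-a_i,
\end{equation}
where $X^{(k)}_{ij}$ is the angular momentum of the $k$-th top.

Such matrices come from the quasi-graded Lie algebras of Skrypnyk \cite{Sk}. He proved that their spectral invariants Poisson commute, and obtained for $N=2$ a higher rank form of the Steklov--Veselov system. Related systems and algebras appear in \cite{BF,GS}. The quadratic integrals were later shown to commute after quantization \cite{Sk2}; see also \cite{AMS}. For $N=1$, the Manakov top, higher quantum integrals come from twisted Yangians \cite{NO}.

Much less is known about the spectrum. For $n=3,4$ the systems are of XYZ Gaudin type, for which there is a Bethe ansatz \cite{ST}. The nested Bethe ansatz of \cite{Sk3} needs a Cartan symmetry, which (\ref{lax}) lacks. For the isotropic Gaudin model the spectrum is known completely, in terms of differential operators (opers) without monodromy \cite{MTV,FFRy,Ry2}. We know of no such result for (\ref{lax}).

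We prove one for every $n\ge3$ and $N\ge1$, when $n$ plus the number of spinor weights is odd (Theorem \ref{main}). It gives all joint eigenvalues and their multiplicities for all distinct $a_i,z_k$. Trivial monodromy is replaced by a rigid nontrivial one, which for odd $n$ is that of the curves $\zeta^2=(x-w)\prod(x-a_i)$.

The Hamiltonians are constructed by the method of Feigin, Frenkel and Reshetikhin \cite{FFR}. There are three further steps. First, we find the singularity of the quantum spectral curve at the points $a_i$. Second, we deform the model along Hamiltonian flows of the center at the critical level until its spectrum becomes smooth. This makes the space of states a free module, by the commutative algebra that Diamond \cite{Di} used for multiplicity one of modular forms. Third, we reduce completeness to B\'ezout's theorem for a system of quadrics, which replaces the Wronski map of \cite{MTV}.

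\section{Hyperelliptic algebras at the critical level}

\subsection{Construction}

\paragraph{Algebra on the curve.} Let $n\ge3$, $m=\lfloor n/2\rfloor$ and $\g=so(n)$. Put $X_{ij}=I_{ij}-I_{ji}$, where $I_{ij}$ are the matrix units. Let $\sigma_i\in O(n)$ change the sign of the $i$-th coordinate. Fix distinct $a_1,\dots,a_n\in\C$ and put
$$P=\prod_i(w-a_i),\qquad y=\prod_iw_i .$$
Let $\G$ be the Lie algebra of sums $\sum_{i<j}f_{ij}(w)w_iw_jX_{ij}$ with rational $f_{ij}$. An element is regular at $x\in\C$ if all $f_{ij}$ are, and at $\infty$ if all $f_{ij}$ vanish there. Let $\G_Y$ consist of the elements regular outside a finite set $Y$. The algebra of \cite{Sk} is $\G_{\{0,\infty\}}$. These definitions are covariant under M\"obius maps, which multiply the $w_i^2$ by constants and a common factor.

Let $\g_x$ be the completion of $\G$ at $x$, and $\g_x^+$ its regular part. Then $\g_x=\g((t))$, except that $\g_{a_i}$ is the loop algebra twisted by $\sigma_i$. Partial fractions give
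\begin{equation}\label{dec}
\bigoplus_{x\in Y}\g_x=\G_Y\oplus\bigoplus_{x\in Y}\g_x^+ .
\end{equation}

\paragraph{Space of states.} Fix distinct \emph{sites} $z_1,\dots,z_N\in\C\setminus\{a_i\}$ and values of the roots $w_i(z_k)$. Together with the $a_i$, these choices form a complex manifold $\mathcal P$. It is connected, because moving $z_k$ around $a_i$ changes the sign of $w_i(z_k)$ alone.

Let $V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_N}$ be a product of irreducible finite-dimensional $\g$-modules. A weight $\lambda_k=(\lambda_{k1},\dots,\lambda_{km})$ is \emph{spinor} if its entries lie in $\frac12+\mathbb Z$. We assume throughout that
\begin{equation}\label{par}
n+\#\{k:\lambda_k\text{ is spinor}\}\quad\text{is odd}.
\end{equation}
Put $\mu=1$ for odd $n$ and $\mu=2^{m-1}$ for even $n$.

Let $\Gamma\subset Spin(n)$ be the preimage of the diagonal matrices of $SO(n)$. For even $n$, (\ref{par}) says that $\Gamma$ acts on $V$ through the even Clifford algebra. So for every $n$ the irreducible $\Gamma$-modules in $V$ have dimension $\mu$.

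\subsection{Central extension and its center}

Extend each $\g_x$ by the cocycle $\mathrm{res}_x\,\kappa(dX,X')$, where $\kappa$ is $-\frac12$ times the Killing form. The central element always acts as $1$. The sum of these cocycles over $Y$ vanishes on $\G_Y$. Let $\V_\lambda$ be induced from the $\g[[t]]$-module $V_\lambda$, and let $\z\subset\V_0$ be the space of $\g[[t]]$-invariants. We use the following known results, applied for $n=4$ to each simple factor.

\paragraph{(A) The center \cite{FF}, \cite[Ch.~4, 8]{Fr}, \cite{DS}.} The differential algebra $\z$ is freely generated by $\psi$ and the independent coefficients of $L_+$ in an operator
$$L=L_++\psi\p^{-1}\psi,\qquad L_+=\p^{n-1}+Q\p^{n-3}+\cdots,\qquad L_+^*=(-1)^{n-1}L_+ .$$
Here $Q=\sum_{i<j}(X_{ij}t^{-1})^2|0\rangle$, and $\psi$ is absent for odd $n$. The Wakimoto realization sends $L$ to
\begin{equation}\label{miura}
(\p-b_1)\cdots(\p-b_m)\,\p^{\,n-1-2m}\,(\p+b_m)\cdots(\p+b_1).
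\end{equation}
The symbols of the generators are the coefficients of the characteristic polynomial and a multiple of the Pfaffian. The group $O(n)$ fixes $L_+$ and multiplies $\psi$ by the determinant.

Pairs $(L_+,\psi)$ with scalar coefficients are the opers of the dual algebra, which is $sp(2m)$ or $so(2m)$. The center $Z$ of the completed enveloping algebra is the algebra of functions on opers over $\C((t))$. This identification respects changes of coordinate, under which $L$ maps densities of weight $1-n/2$ to densities of weight $n/2$.

\paragraph{(B) Hamiltonian flows \cite[\S8.3]{Fr}, \cite{DS}.} A Laurent coefficient $F\in Z$ of a generator defines a continuous derivation $\delta_F$ of the completed enveloping algebra. It is the derivative, with respect to the level, of the commutator with a lift of $F$. On $Z$ it is a nonzero multiple of the Drinfeld--Sokolov vector field $H_L(dF)$.

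The differential operator $H_L$ is skew-symmetric, and $H_L\xi=[\nabla_L,\hat\xi]$. Here $\nabla_L$ is the connection of the oper, and $\xi\mapsto\hat\xi$ is an injective differential operator with values in the dual algebra. All coefficients are differential polynomials in the generators.

\paragraph{(C) Weyl modules \cite{FG}.} Consider the Fuchsian opers with the residue determined by $\lambda$. Their exponents are
\begin{equation}\label{exp}
\tfrac n2-1\pm(\lambda_i+\tfrac n2-i),\qquad i=1,\dots,m,
\end{equation}
and for even $n$ the sign of $\lambda_m$ fixes that of the leading coefficient of $\psi$. Those without logarithmic solutions form a smooth subscheme $\Op^\lambda$, whose codimension is the number of positive roots. The ideal of $\Op^\lambda$ in $Z$ annihilates $\V_\lambda$.

\paragraph{(D) The isotropic model \cite{Ry1,Ry2}.} Inside $U(t^{-1}\g[t^{-1}])\cong\V_0$, the algebra $\z$ is the centralizer of $Q$. For distinct real sites, the Gaudin algebra obtained from $\z$ has simple spectrum on each multiplicity space $\mathrm{Hom}_\g(V_\nu,V)$.

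\subsection{The center at a branching point}

Let $\V^\sigma$ be induced from the trivial $\g_{a_i}^+$-module, with $\sigma=\sigma_i$ and $t=w-a_i$. It is a twisted module over the vertex algebra $\V_0$ \cite{Li}, so $L(t)$ acts on it.

\begin{tve}\label{loc}
On $\V^\sigma$, the series $t^{1/2}\psi$ and the coefficients of $t^{1/2}L_+t^{1/2}$ are power series in $t$.
\end{tve}

\pf We use induction from $n-2$ to $n$, starting at $n=2$ and $n=3$. For $n=2$ we have $L=\p-b\p^{-1}b$, where the only current $b$ is $t^{-1/2}$ times a power series. The claim follows.

For $n=3$ each of the two twisted currents has the two-point function
$$\frac{(t/t')^{1/2}+(t'/t)^{1/2}}{2(t-t')^2}=\frac1{(t-t')^2}+\frac1{8t^2}+O(t-t').$$
Hence $Q=\frac1{4t^2}+O(t^{-1})$ on the generating vector, and therefore on $\V^\sigma$. It remains to note that $t^{1/2}(\p^2+\frac1{4t^2})t^{1/2}=\p t\p$.

Let $n\ge4$. Write $\g=\C^{n-2}\oplus(so(n-2)\oplus\C h)\oplus\C^{n-2}$, with $\sigma$ changing the sign of the first coordinate of $\C^{n-2}$. The parabolic Wakimoto realization \cite[\S6.3]{Fr} uses $n-2$ pairs $\beta_a,\gamma_a$, critical level currents $\bar X$ of $so(n-2)$, and a central field $b$. It is $O(n-2)$-covariant and has the form
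\begin{gather*}
e\mapsto\beta,\qquad h\mapsto b-\sum_a{:}\gamma_a\beta_a{:}\,,\qquad X\mapsto\bar X+(\gamma\beta),\\
f\mapsto(b\pm\bar X)\gamma+(\gamma\gamma\beta)+(\p\gamma).
\end{gather*}
Here $(\gamma\beta)$, $(\gamma\gamma\beta)$ and $(\p\gamma)$ denote terms of the indicated types. Composing with the injective Wakimoto realization of $so(n-2)$ gives that of $\g$. So by (\ref{miura}),
\begin{equation}\label{rec}
L\mapsto(\p-b)\bar L(\p+b),\qquad \psi\mapsto\mathrm{const}\cdot(\p-b)\bar\psi .
\end{equation}

Take the tensor product of the twisted $\beta\gamma$ Fock module, the module $\V^\sigma$ for $so(n-2)$, and $\C[b_{-1},b_{-2},\dots]$. Let
$$b=-\frac1{2t}+\tilde b,\qquad \tilde b=\sum_{r\ge1}b_{-r}t^{r-1}.$$
We have $t^{1/2}(\p-b)=(\p-\tilde b)t^{1/2}$ and $(\p+b)t^{1/2}=t^{1/2}(\p+\tilde b)$. By (\ref{rec}) and induction, the claim holds on this product. It suffices to embed $\V^\sigma$ in it.

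Let $v$ be the product of the vacuum vectors. It is killed by all positive modes and by the zero modes of $e$ and $X$. The twisted pair has the two-point function $(t'/t)^{1/2}/(t-t')$, so ${:}\gamma_1\beta_1{:}$ has vacuum value $-1/(2t)$. Thus $h_0v=0$. By weight, $f_{a,0}v$ is a combination of the vectors $\gamma_{a',0}v$. It is killed by all $e_{a',0}=\beta_{a',0}$, so it is zero. Hence $v$ defines a homomorphism from $\V^\sigma$.

To prove injectivity, filter the product by the degree in $\beta,\bar X,\tilde b$. On the associated graded space, the negative modes of the currents act as multiplication by the coefficients of
$$\beta,\qquad \tilde b+(\gamma\beta),\qquad \bar X+(\gamma\beta),\qquad(\tilde b\pm\bar X)\gamma+(\gamma\gamma\beta),$$
where only creation operators are kept. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, we need these polynomials to be algebraically independent. Their differentials are independent at the point $\beta=\gamma=0$, $\tilde b=1$, $\bar X=t^{-1/2}X_{12}$. Indeed, $1\pm t^{-1/2}X_{12}$ maps $t^{1/2}\C[[t]]\oplus\C[[t]]^{n-3}$ to $t^{-1/2}\C[[t]]\oplus\C[[t]]^{n-3}$ with determinant $1+t$ in the natural bases, so it is bijective. \epf

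\section{Quantum integrable systems from hyperelliptic algebras}

\subsection{Commuting Hamiltonians}

Call an operator $L(w)$ \emph{global} if it is regular at $\infty$ and $\D=yLy$ has the form
\begin{equation}\label{D}
\D=\frac12\sum_{0\le2j\le n-1}\bigl(p_j\p^{n-1-2j}+\p^{n-1-2j}p_j\bigr)+\eta\p^{-1}\eta,\qquad p_0=P,\quad\eta=y\psi,
\end{equation}
where $p_j$ and $\eta$ are rational and have no poles in $\C$ except at the sites.

\begin{tve}\label{ward}
Place smooth modules $\mathbb M_k$ at the sites, and suppose that the space $H$ of $\G_{\{z_k\}}$-coinvariants of their product is finite-dimensional. Then the series $L(t)$, acting on $H$ through the different sites, are the expansions of one global operator with coefficients in $\End H$.
\end{tve}

\pf We use the Ward identities of \cite{FFR} in their twisted form \cite{FS}. Insert vacuum modules at the $a_i$ and at one more point $x$. By (\ref{dec}) and PBW, this does not change $H$.

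Let $\omega\in H^*$, let $v$ be a vector of the enlarged product, and consider
$$\omega\bigl(X_{i_1j_1}(u_1)\cdots X_{i_rj_r}(u_r)v\bigr),$$
with all currents acting in one factor. By the residue theorem, the series for the different factors are expansions of one function. After multiplication by $\prod_l(w_{i_l}w_{j_l})(u_l)$ it is rational, with finite poles only at the marked points and on the diagonals.

The field of any $S\in\V_0$ is obtained from such functions by expanding in the $u_l-w$ and taking a coefficient. The rule is the same for twisted modules \cite{Li}. So the fields of $S$ at all marked points are expansions of one function $S(w)$. Changing the sign of $w_i$ amounts to applying $\sigma_i$ to $S$. Hence $L_+$ and $y\psi$ are rational.

Fields from $\z$ are regular on $\V_0$, so there is no pole at the arbitrary point $x$. Proposition \ref{loc} shows that $p_j$ and $\eta$ have no pole at $a_i$. Regularity at $\infty$ follows by repeating the argument after a M\"obius map and using the covariance in (A). \epf

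For $\mathbb M_k=\V_{\lambda_k}$, (\ref{dec}) gives $H=V$. Let $\B\subset\End V$ be the commutative algebra generated by all $S(w)$, $S\in\z$. This is the algebra of Hamiltonians.

\paragraph{Explicit form.} Let $x\in\C\setminus\{a_i,z_k\}$, $t=w-x$ and $c_i=1/(x-a_i)$. The algebra $W_c=\G_{\{x\}}$ has the basis
$$Y^r_{ij}=X_{ij}\,t^{-r}\sqrt{(1+c_it)(1+c_jt)},\qquad i<j,\quad r\ge1,$$
which makes sense for all $c\in\C^n$. Each $S\in\z$ equals $S_c|0\rangle$ for a unique $S_c\in U(W_c)$. Give $Y^r_{ij}$ degree $r$. In a PBW basis, $S_c$ is polynomial in $c$ and has leading part $S$.

Moving $S_c$ from $x$ to the sites shows that $S(x)$ is the image of $S_c$ under the antihomomorphism
\begin{equation}\label{ev}
Y_{ij}^r\mapsto-\sum_k\rho_{ik}\rho_{jk}(z_k-x)^{-r}X^{(k)}_{ij},\qquad\rho_{ik}=\frac{w_i(z_k)}{w_i(x)} .
\end{equation}
Thus $S(x)$ is a universal polynomial in $c_i$, $(z_k-x)^{-1}$ and $\rho_{ik}$. If $S$ has degree $d$, this polynomial is homogeneous of degree $d$ in the first two sets of variables together.

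It follows that $\B$ commutes with $\Gamma$, and that the symbols of its generators are the spectral invariants of (\ref{lax}). Invariance under $\Gamma$ excludes linear terms from $Q_c$, so
$$Q_c=\sum_{i<j}(Y_{ij}^1)^2+\mathrm{const},\qquad Q(w)=\sum_{i<j}\ell_{ij}(w)^2+\text{a scalar function}.$$

\subsection{Admissible operators and the spectrum}

Call a global operator with scalar coefficients \emph{admissible} if it lies in $\Op^{\lambda_k}$ at each site $z_k$. Thus it has the exponents (\ref{exp}) there and no logarithms. For even $n$ the function $\eta$, including its sign, is part of the data. By Proposition \ref{ward} and (C), every joint eigenvalue of $\B$ is an admissible operator.

Choose positive integers $K_k\in2\lambda_{k1}+2\mathbb Z_{\ge0}$ and put
$$q=\prod_k(w-z_k)^{K_k},\qquad K=\sum_kK_k,\qquad\alpha=\tfrac12(K+n-4).$$
By (\ref{par}), $\alpha\in\frac12+\mathbb Z$.

\begin{teo}\label{main}
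Assume (\ref{par}). The following hold at every point of $\mathcal P$.

(i) The space $V$ is a free $\B$-module of rank $\mu$. Every joint eigenspace has dimension $\mu$.

(ii) The joint eigenvalues of $\B$ are exactly the admissible operators.

(iii) For odd $n$, the solutions of an admissible equation $\D f=0$ are the periods
$$f=q^{-1/2}\oint\frac{R(x,w)\,dx}{\sqrt{(x-w)P(x)}}$$
of one differential, with $R$ rational. For even $n$ there is a basis of solutions
$$q^{-1/2}(w-a_i)^{(n-3)/2}f_i(w),\qquad i=1,\dots,n,$$
where the $f_i$ are polynomials of degree at most $(K-1)/2$.

(iv) If $a_i$ and $z_k$ are real and all $w_i(z_k)$ are positive, then $\B$ is diagonalizable. There are then exactly $\dim V/\mu$ admissible operators, and for odd $n$ the spectrum is simple.
\end{teo}

The rest of this section contains the proof.

\subsection{Monodromy}

Let $\D$ be admissible. For even $n$, a solution means a pair $(f,g)$ with $g'=\eta f$ and $\D_+f+\eta g=0$. In both cases the solution space has dimension $2m$. The Lagrange concomitant of $\D_+$, with $g_1g_2$ added for even $n$, is a nondegenerate form on it that is invariant under monodromy. It is skew for odd $n$ and symmetric for even $n$.

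Let $E$ be the dual space, with the dual form. Let $s(w)\in E$ be $\sqrt q$ times the evaluation of $f$ at $w$. With a suitable sign of the form,
\begin{equation}\label{ker}
\langle s(w),s(w')\rangle\big/\sqrt{q(w)q(w')}
\end{equation}
is the Cauchy kernel of $\D^{-1}$. In particular,
\begin{equation}\label{bethe}
\langle s^{(j)},s\rangle=0\quad(j<n-2),\qquad\langle s^{(n-2)},s\rangle=q/P .
\end{equation}
By (\ref{exp}), $s$ is holomorphic at the sites. Regularity of $L$ at $\infty$ shows that $w^{-\alpha}s$ is holomorphic there. So, for a standard system of loops, the monodromies $T_i$ of $s$ around the $a_i$ satisfy
\begin{equation}\label{prod}
T_n\cdots T_1=-1 .
\end{equation}

\begin{tve}\label{mon}
We have $T_ix=x+\langle x,v_i\rangle v_i$, where the $v_i$ span $E$. For odd $n$ one can choose them so that $\langle v_j,v_i\rangle=2$ for $i<j$. For even $n$, $\langle v_j,v_i\rangle=-2\delta_{ij}$.
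\end{tve}

\pf Write the equation as a first order system for $f,\dots,f^{(n-2)}$ and, for even $n$, $g$. At $a_i$ it has a simple pole, whose residue has rank one and trace $-(n-1)/2$. No eigenvalue is a positive integer, so each vector in the kernel of the residue extends to a holomorphic solution. Hence $T_i$ is an isometry of determinant $(-1)^{n-1}$ fixing a hyperplane. This gives the stated form, with $\langle v_i,v_i\rangle=-2$ for even $n$.

For $x\in E$ put $\xi_i=\langle T_{i-1}\cdots T_1x,v_i\rangle$. Then $T_i\cdots T_1x=x+\sum_{j\le i}\xi_jv_j$, and (\ref{prod}) gives $x=-\frac12\sum_j\xi_jv_j$. So the $v_i$ span $E$, and $x\mapsto\xi$ is injective. Substitution into the definition of $\xi_i$ gives $G\xi=0$, where
$$G_{ii}=2+\langle v_i,v_i\rangle,\qquad G_{ij}=\mathrm{sgn}(j-i)\langle v_j,v_i\rangle\quad(i\ne j).$$
Thus $G$ has rank at most $n-2m$. For even $n$ it vanishes. For odd $n$ it is symmetric of rank one with diagonal entries $2$. After changing signs of the $v_i$, all its entries equal $2$. \epf

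So the monodromy is unique up to isometry. For odd $n$ it is irreducible, since a nonzero invariant subspace contains one $v_i$ and hence all of them. This is a rigid Jordan--Pochhammer system; compare \cite{Ka}. For even $n$ the invariant subspaces are spanned by subsets of the $v_i$. In neither case is there a nonzero invariant isotropic subspace.

\medskip\noindent{\bf Proof of (iii).} Let $n$ be odd, and consider the first homology of the genus $m$ curves $\zeta^2=(x-w)P(x)$. The monodromy around $a_i$ is a transvection, by the Picard--Lefschetz formula. Around $\infty$ it is $-1$, since in the variable $\zeta/\sqrt w$ the family is smooth there. The computation above identifies this monodromy with that of $s$. Express $s$ through the period vectors of a basis of de Rham cohomology over $\C(w)$. The coefficients are single-valued and of moderate growth, hence rational.

For even $n$, the component of $s$ along $v_i$ is holomorphic at $a_j$ for $j\ne i$. At $a_i$ it is $(w-a_i)^{(n-3)/2}$ times a holomorphic function, by the residue found above. Its growth at $\infty$ gives the bound on the degree. \epf

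\subsection{Generic parameters}

We use the Gelfand--Tsetlin and collision limits, as is done for the isotropic model \cite{FFRy,Ry2}.

\begin{tve}\label{gen}
Outside a proper analytic subset of $\mathcal P$, all generalized joint eigenspaces of $\B$ have dimension $\mu$.
\end{tve}

\pf They are $\Gamma$-modules, so only the upper bound is needed. The Laurent coefficients at $z_1$ generate $\B$ and are holomorphic on the connected manifold $\mathcal P$. Hence it suffices to find one point where the bound holds. For this it suffices to check the bound for limits of elements of $\B$ along a path. The same applies to disjointness of the spectra on two fixed invariant subspaces.

\emph{One site.} Put $z_1=0$, $a_i=-\epsilon^{2i}$ and $x=\epsilon^{2k+1}$, where $k<n$, and let $\epsilon\to0$. Then $(xc_i,\rho_{i1})$ tends to $(0,1)$ for $i\le k$ and to $(1,0)$ for $i>k$.

Let $S$ be a coefficient of $L_+$ of degree $d$. By (\ref{ev}), $x^dS(x)$ tends to the image of $S_c$, $c=(0^k,1^{n-k})$, under $Y\mapsto-Y|_{t=-1}$. This map is $O(k)$-equivariant and takes values in $so(k)$. The symbols of the limits are the coefficients of the characteristic polynomial on $so(k)$. So the limits generate $Z_k=U(so(k))^{O(k)}$.

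For even $n$, the algebras $Z_k$ determine a Gelfand--Tsetlin pattern up to the signs of the last entries in the rows $k=2,4,\dots,n-2$. This gives the bound $2^{m-1}$.

For odd $n$, extend $V$ to $O(n)$ by letting $-1$ act trivially. It has a basis of eigenvectors of all $\sigma_i$, indexed by chains of irreducible $O(k)$-modules $E_k$. The algebra $Z_k$ determines $E_k$ up to tensoring with $\det$. For odd $k$, the eigenvalue of $\sigma_1\cdots\sigma_k$ removes this ambiguity. For even $k$, the module $E_{k+1}$ is multiplicity free over $SO(k)$, so it cannot contain two nonisomorphic modules $E_k$ and $E_k\otimes\det$. Hence the spectrum is generically simple on each weight space of $\Gamma$.

To separate these weight spaces, take $k=2$ and permute the $a_i$. Every $X_{ij}^2$ then occurs as a limit, and $\sigma_i\sigma_j=\exp(\pi X_{ij})$ is a function of $X_{ij}^2$ on $V$. So the two eigenspaces of $\sigma_i\sigma_j$ generically have disjoint spectra.

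\emph{Several sites.} Fix $a_i$ for which the claim holds for every $V_\nu\subset V$ placed at the single site $0$. Put $z_k=\epsilon x_k$ with distinct real $x_k$. For fixed $w$, the operators $S(w)$ tend to the one-site Hamiltonians of the diagonal action of $\g$. Their algebra contains the Casimir operators, so it separates the $\nu$. The operators $\epsilon^dS(\epsilon u)$ tend to the isotropic Gaudin Hamiltonians with sites $x_k$. By (D), these have simple spectrum on each multiplicity space. \epf

\subsection{Deformation of the space of states}

Fix an admissible $L$. Let $\mathcal T$ be the tangent space of the affine space of global operators. Let $\mathcal T_k\supset\mathcal T_k^\lambda$ be the tangent spaces at $L$ to all opers on the punctured disc at $z_k$ and to $\Op^{\lambda_k}$.

\begin{tve}\label{ind}
The map $J:\mathcal T\to\bigoplus_k\mathcal T_k/\mathcal T_k^\lambda$ has kernel and cokernel of the same finite dimension. The cokernel is spanned by the vectors $H_L(dF)$, where $F$ runs over the Laurent coefficients at $z_1$.
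\end{tve}

\pf Let $\mathcal T_k^+$ be the space of regular variations. Both $\mathcal T_k^+$ and $\mathcal T_k^\lambda$ lie in the space of Fuchsian variations with fixed residue. The codimension of each is the number of positive roots, by (C). So the index of $J$ does not change if we replace $\mathcal T_k^\lambda$ by $\mathcal T_k^+$.

In the coordinate $t=1/w$, the coefficient $p_j$ becomes $\pm t^{n-4j}p_j$ plus terms in $p_0,\dots,p_{j-1}$, and $\eta$ becomes a multiple of $t^{-m}\eta$. Filter by the order of the operator. Each graded piece of $J$ takes a rational function to its principal parts, the function having finite poles only at the sites and growth $O(w^d)$. Such a map has index $d+1$. Here $d=n-4j$ for $p_j$ and $d=-m$ for $\eta$. For odd and even $n$ respectively, the total is
$$\sum_{j=1}^m(2m+2-4j)=0,\qquad\sum_{j=1}^{m-1}(2m+1-4j)+1-m=0 .$$

A functional on the cokernel is given by residues against Laurent series at the sites. It vanishes on all global variations of $p_j$ and $\eta$ that decay fast enough at $\infty$. By Serre duality these series are expansions of one tuple $\xi$ of rational functions.

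Suppose that the functional also vanishes on all $H_L(dF)$. Skew-symmetry gives $H_L\xi=0$. By (B), $\hat\xi$ is then a horizontal section of the adjoint connection. For odd $n$ it is rational in $w$, so it defines an element of $sp(E)$ commuting with all $T_i$. For even $n$ it is rational in $w$ and $y$, so it defines an element of $so(E)$ commuting with all $T_iT_j$. In both cases Proposition \ref{mon} forces $\hat\xi=0$. Hence $\xi=0$. \epf

\noindent{\bf Proof of (i).} Let $L$ be an eigenvalue. Choose $F_1,\dots,F_e$ whose vector fields span the cokernel of $J$. Choose also a holomorphic arc in $\mathcal P$, with parameter $\tau$, which starts at the given point and is not contained in the exceptional set of Proposition \ref{gen}. Put $\Lambda=\C[[\theta_1,\dots,\theta_e,\tau]]$.

\emph{The deformation.} Let $A_l=\C[\theta]/(\theta)^l$. Twist the module $\V_{\lambda_1}\otimes A_l$ by the automorphism
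$$\Theta=\exp\Bigl(\sum_a\theta_a\delta_{F_a}\Bigr).$$
The result is smooth, because $\Theta$ is continuous. It is annihilated by the image under $\Theta^{-1}$ of the ideal of $\Op^{\lambda_1}$. Keep $\V_{\lambda_k}$ at the other sites.

The natural map from $U(\G_{\{z_k\}})\otimes V\otimes A_l$ to the product of these modules is a map of free $A_l$-modules. It is bijective modulo $(\theta)$, hence bijective. So the coinvariants are $V\otimes A_l$, and Proposition \ref{ward} applies. For fixed $l$, the orders of the poles are bounded, and the matrices of central elements are holomorphic in $\tau$.

Expanding in $\tau$ and letting $l\to\infty$, we get an action of the centers at all sites on $V\otimes\Lambda$. It generates a commutative $\Lambda$-algebra $\widehat\B\subset\End V\otimes\Lambda$, which is finite over $\Lambda$. Let $R$ be its local factor at $L$, and $\widehat V$ the corresponding summand of $V\otimes\Lambda$. This summand is nonzero and free over $\Lambda$. Therefore
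\begin{equation}\label{depth}
\dim R=\mathrm{depth}_R\widehat V=e+1 .
\end{equation}

\emph{The ring $R$ is regular.} Consider a tangent vector $R\to\C[\epsilon]/(\epsilon^2)$ with $\tau\mapsto0$ and $\theta_a\mapsto\epsilon\dot\theta_a$. It kills $(\theta)^2$. By the Artin--Rees lemma it factors, for large $l$, through the image of $\widehat\B$ in $\End V\otimes\Lambda/(\theta)^l$.

In this image, Proposition \ref{ward} imposes linear relations on the Laurent coefficients, with coefficients holomorphic in $\tau$. So the tangent vector defines a variation $\dot L\in\mathcal T$, and it is determined by $(\dot L,\dot\theta)$. Absorbing the constant of (B) into $\theta$, the annihilators at the sites give
$$J\dot L=\sum_a\dot\theta_aH_L(dF_a).$$
By Proposition \ref{ind}, the solutions form a space of dimension $e$. Allowing $\tau$ to vary adds at most one dimension. So $R$ is regular, by (\ref{depth}).

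\emph{The rank.} By (\ref{depth}) and the Auslander--Buchsbaum formula, $\widehat V$ is free over $R$, say of rank $r$. Hence the generalized eigenspace $V_L\subset V$ is free of rank $r$ over $R/(\theta,\tau)$. This quotient acts faithfully, so it is the local factor of $\B$. It is an Artinian complete intersection, so its socle is a line. Thus the eigenspace has dimension $r$. It is a $\Gamma$-module, so $r\ge\mu$.

Conversely, the characteristic polynomial over $\Lambda$ of any element of $R$ on $\widehat V$ is an $r$-th power. Put $\theta=0$, and take a combination of Laurent coefficients that separates the joint eigenvalues for general $\tau$. Proposition \ref{gen} gives $r\le\mu$. \epf

\subsection{Completeness and real parameters}

\noindent{\bf Proof of (ii).} Let $\D$ be admissible. Enlarge the $K_k$ so that $K\ge n$. We regard (\ref{bethe}) as a system of quadrics and count its solutions. Put $M=mK+1$ for odd $n$ and $M=m(K+1)$ for even $n$.

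\emph{The unknowns.} For even $n$, let $U$ be the space of functions $\sum_i(w-a_i)^{(n-3)/2}f_i(w)v_i$ with polynomials $f_i$ of degree at most $(K-1)/2$. Then $\dim U=M$, and $s\in U$ by (iii).

For odd $n$, consider the multivalued holomorphic maps $s:\C\setminus\{a_i\}\to E$ with monodromy $T_i$ such that $w^{-\alpha}s$ is holomorphic at $\infty$ and, near $a_i$,
$$s=h+\frac{\log t}{2\pi\sqrt{-1}}\,g\,v_i,\qquad g=\langle h,v_i\rangle,\quad t=w-a_i,$$
with $h$ holomorphic. They are the sections of a bundle on $\mathbb P^1$ of rank $2m$ and degree $2m\alpha$. Let $U$ be the subspace where $g=O(t^{m-1})$ at every $a_i$. By Riemann--Roch,
$$\dim U\ge2m(\alpha+1)-n(m-1)=M .$$

The singular part of $\langle s(t),s(t')\rangle$ is a nonzero multiple of $g(t)g(t')\log(t/t')$. So if $g$ vanishes to order $r$, then $\langle s^{(j)},s\rangle$ is regular for $j\le2r$ and has a simple pole for $j=2r+1$. For the function $s$ attached to $\D$, the exponents at $a_i$ are $0,1,\dots,n-3$ and $m-1$. They are nonnegative, so $h$ is holomorphic. Then (\ref{bethe}) gives $r=m-1$, and $s\in U$.

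\emph{The equations.} For $s\in U$ let $\Phi(s)$ be the tuple
$$\phi_j=\langle s^{(j)},s\rangle,\qquad0\le j\le n-2,\quad j\equiv n\pmod2 .$$
By the Leibniz rule and the symmetry of the form, each $\langle s^{(i)},s^{(i')}\rangle$ with $i+i'\le n-1$ is a universal linear combination of derivatives of the $\phi_j$ with $j\le i+i'$. In particular, replacing $s$ by $t^\alpha s(1/t)$ transforms $\phi_j$ into $\pm t^{2\alpha-2j}\phi_j(1/t)$ plus terms in the earlier components.

Let $U'$ be the space of tuples whose transform is regular at $t=0$, and for which $P\phi_{n-2}$ and all other $\phi_j$ are polynomials. Then $\Phi(U)\subset U'$. Choosing the components in turn, we find
$$\dim U'=\sum_{j<n-2,\ j\equiv n}(K+n-3-2j)+(K+1)=M .$$

Suppose that $\Phi(s)=0$. Then $s,\dots,s^{(m-1)}$ span an isotropic subspace orthogonal to $s^{(m)}$. Since $\dim E=2m$, some $s^{(r)}$ with $r\le m$ depends on the preceding derivatives. So the values of $s$ span an isotropic subspace. It is invariant under monodromy, and hence $s=0$.

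It follows that $\dim U=M$ and that the quadratic map $\Phi:U\to U'$ is finite. By B\'ezout's theorem its fibres have at most $2^M$ points. As the $a_i$ move with the $T_i$ fixed, these dimensions stay constant. So $U$ and $U'$ form holomorphic vector bundles, by Grauert's theorem.

\emph{Spinor sites.} Let $\mathbb S$ be the spinor module of dimension $2^m$; for even $n$ it is the sum of the two half-spinor modules. Place $\mathbb S$ at the roots of a monic polynomial $\tilde q$ of degree $K$, and take these roots and the $a_i$ generic. By Proposition \ref{gen}, there are $2^{mK}/\mu$ eigenvalues on $\mathbb S^{\otimes K}$. Here different choices of half-spinors are distinguished by the residues at the sites.

By Proposition \ref{mon}, each eigenvalue gives a solution in $U$ of
\begin{equation}\label{quad}
\Phi(s)=(0,\dots,0,\tilde q/P).
\end{equation}
By (\ref{ker}), the solution determines the eigenvalue up to the sign of $\eta$. For odd $n$, the pairs $\pm s$ give $2^{mK+1}$ solutions. For even $n$, each of the $n$ components of $s$ is nonzero and its sign may be changed. This gives at least $2^n\cdot2^{mK}/(2\mu)=2^{m(K+1)}$ solutions. In both cases we reach the bound $2^M$. So every solution of (\ref{quad}) comes from an eigenvalue.

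\emph{Collision of the sites.} The function $s$ attached to $\D$ is an isolated solution of (\ref{quad}) with $\tilde q=q$. Approach the given $a_i$ and $q$ through generic data, continuing the roots $w_i$ from the sites. An isolated zero of $M$ holomorphic equations in $M$ unknowns persists under perturbation. So $s$ is a limit of solutions that come from eigenvalues on $\mathbb S^{\otimes K}$.

By (\ref{ker}), a subsequence of these eigenvalues converges on a small disc to $\D$, up to the sign of $\eta$. That sign can be corrected by the lift of $\sigma_1$ to $\mathbb S^{\otimes K}$. By (\ref{ev}), the Hamiltonians converge to those with $\mathbb S^{\otimes K_k}$ placed at $z_k$. A subsequence of unit eigenvectors converges as well.

Thus $\D$ is an eigenvalue on some summand $V_{\nu_1}\otimes\dots\otimes V_{\nu_N}$. Its residues at the sites give $\nu_k=\lambda_k$, by (C). \epf

\noindent{\bf Proof of (iv).} The endomorphism of $\V_0\cong U(W_c)$ defined by $S\in\z$ is right multiplication by $S_c$. So the $S_c$ form a commutative algebra. It is the whole centralizer of $Q_c$. Indeed, the leading part of an element of the centralizer commutes with $Q$, and so equals some $S\in\z$ by (D). Subtract $S_c$ and use induction on the degree.

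For real $x>\max a_i$, the antilinear antiautomorphism $Y^r_{ij}\mapsto-Y^r_{ij}$ fixes $\sum(Y^1_{ij})^2$, so it preserves this centralizer. Under (\ref{ev}) it becomes Hermitian conjugation on $V$, with the $X_{ij}^{(k)}$ skew-Hermitian. The operators $S(x)$ with such $x$ generate $\B$. Hence $\B$ is commutative and closed under conjugation, so it is diagonalizable. The count follows from (i) and (ii). This completes the proof of Theorem \ref{main}. \epf

\noindent{\it Remark.} If (\ref{par}) fails, the product in (\ref{prod}) is $+1$ and Proposition \ref{mon} no longer applies. We make no claim about the spectrum in that case. Nor do we treat the $gl(n)$ and $sp(n)$ series or the Steklov--Lyapunov systems of \cite{Sk}.

\section{Quantum systems in finite-dimensional quotients}

\subsection{Generalized interacting tops}

Let the $a_i$ be distinct and positive, and take the sites $0$ and $\infty$. This is the quotient $\mathcal M_{1,1}$ of \cite{Sk}. Continue the roots $w_i$ along the negative axis. Up to a scalar function,
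$$w^2P(w)Q(w)=\sum_{i<j}\ \prod_{k\ne i,j}(w-a_k)\,\bigl(\sqrt{a_ia_j}\,X^{(1)}_{ij}+wX^{(2)}_{ij}\bigr)^2 .$$
This is the generating function of the quadratic integrals of the two interacting tops in \cite{Sk}.

The map $w\mapsto-1/(w-x)$, with $0<x<\min a_i$, puts the parameters in the range of Theorem \ref{main}(iv). Suppose that $n$ is odd and that $\lambda_1,\lambda_2$ are both spinor or both not. Then the quadratic and higher integrals together have simple spectrum on $V_{\lambda_1}\otimes V_{\lambda_2}$. If $n$ is even and exactly one weight is spinor, every level has multiplicity $2^{m-1}$. In both cases the levels are the admissible operators (\ref{D}).

\paragraph{Steklov--Veselov ($n=3$) case.} For spins $j_1,j_2$ with $j_1+j_2\in\mathbb Z$, the operator is
$$\D=\p P\p-(j_2-\tfrac12)(j_2+\tfrac32)\,w+\varepsilon_0+\frac{\varepsilon_1}{w}+\frac{a_1a_2a_3\,j_1(j_1+1)}{w^2}.$$
Up to additive constants, $\varepsilon_0$ and $\varepsilon_1$ are the eigenvalues of the two nontrivial quadratic integrals. A pair $(\varepsilon_0,\varepsilon_1)$ occurs if and only if $\D$ has no logarithmic solutions at $0$ and $\infty$. There are exactly $(2j_1+1)(2j_2+1)$ such pairs.

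\medskip\noindent{\it Example.} Omit the first top, take $j_2=1$, and shift $w$ so that $P=w^3+e_2w-e_3$. Substitute $f=w^{1/2}+f_1w^{-1/2}+f_2w^{-3/2}+\cdots$ into $\D f=0$. This gives $f_1=\varepsilon_0/2$ and $f_2=\varepsilon_0^2/4+e_2/8$. The condition for the absence of a logarithm is then
$$\varepsilon_0^3+e_2\varepsilon_0+e_3=(\varepsilon_0+a_1)(\varepsilon_0+a_2)(\varepsilon_0+a_3)=0 .$$
Its roots are the three levels of the Euler top $\sum a_iJ_i^2$ with spin $1$.

\begin{thebibliography}{99}
\bibitem{Sk} T. Skrypnyk, Lie algebras on hyperelliptic curves and finite-dimensional integrable systems, arXiv:nlin/0010005.
\bibitem{BF} A. Bolsinov, Yu. Fedorov, Multidimensional integrable generalizations of Steklov--Lyapunov systems, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1992), no.~6.
\bibitem{GS} I. Golubchik, V. Sokolov, Multicomponent generalization of the hierarchy of the Landau--Lifshitz equation, Theor. Math. Phys. 124 (2000).
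\bibitem{Sk2} T. Skrypnyk, Integrable quantum spin chains, non-skew symmetric $r$-matrices and quasigraded Lie algebras, J. Geom. Phys. 57 (2006).
\bibitem{AMS} R. Abedin, S. Maximov, A. Stolin, Generalized classical Yang--Baxter equation and regular decompositions, arXiv:2405.04440.
\bibitem{NO} M. Nazarov, G. Olshanski, Bethe subalgebras in twisted Yangians, Comm. Math. Phys. 178 (1996).
\bibitem{ST} E. Sklyanin, T. Takebe, Algebraic Bethe ansatz for the XYZ Gaudin model, Phys. Lett. A 219 (1996).
\bibitem{Sk3} T. Skrypnyk, Gaudin-type models, non-skew-symmetric classical $r$-matrices and nested Bethe ansatz, Nucl. Phys. B 891 (2015).
\bibitem{MTV} E. Mukhin, V. Tarasov, A. Varchenko, Schubert calculus and representations of the general linear group, J. Amer. Math. Soc. 22 (2009).
\bibitem{FFRy} B. Feigin, E. Frenkel, L. Rybnikov, Opers with irregular singularity and spectra of the shift of argument subalgebra, Duke Math. J. 155 (2010).
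\bibitem{Ry2} L. Rybnikov, A proof of the Gaudin Bethe Ansatz conjecture, Int. Math. Res. Not. (2020), arXiv:1608.04625.
\bibitem{FFR} B. Feigin, E. Frenkel, N. Reshetikhin, Gaudin model, Bethe ansatz and critical level, Comm. Math. Phys. 166 (1994).
\bibitem{Di} F. Diamond, The Taylor--Wiles construction and multiplicity one, Invent. Math. 128 (1997).
\bibitem{FF} B. Feigin, E. Frenkel, Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras, Int. J. Mod. Phys. A7, Suppl. 1A (1992).
\bibitem{Fr} E. Frenkel, Langlands Correspondence for Loop Groups, Cambridge Univ. Press, 2007.
\bibitem{DS} V. Drinfeld, V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985).
\bibitem{FG} E. Frenkel, D. Gaitsgory, Weyl modules and opers without monodromy, Progr. Math. 279 (2010), arXiv:0706.3725.
\bibitem{Ry1} L. Rybnikov, Uniqueness of higher Gaudin Hamiltonians, Rep. Math. Phys. 61 (2008), arXiv:math/0608588.
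\bibitem{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, Contemp. Math. 193 (1996).
\bibitem{FS} E. Frenkel, M. Szczesny, Twisted modules over vertex algebras on algebraic curves, Adv. Math. 187 (2004).
\bibitem{Ka} N. Katz, Rigid Local Systems, Princeton Univ. Press, 1996.
\end{thebibliography}
\end{document}
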